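\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\TwoExp}{\textup{2-\textsc{ExpTime}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\SC}{\Sigma_{\mn{C}}}
\newcommand{\SR}{\Sigma_{\mn{R}}}
\newcommand{\TP}{\mn{TP}}
\newcommand{\Acc}{\mn{Acc}}
\newcommand{\view}{\mn{view}}

\title{Elementary Proofs for Uniform Interpolation\\ and Forgetting in $\mathcal{ALC}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lutz and Wolter proved that it is \TwoExp-complete to decide whether an
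\ALC-TBox has a uniform interpolant, and that interpolants have triple
exponential size in the worst case. We give short proofs of these
results, including both lower bounds. The upper bounds come from
iterating one operator on pairs of sets of types, without bisimulations,
compactness, pumping, or tree automata. The lower bounds come from one
TBox with three axiom schemes, and do not rely on the known lower bounds
for conservative extensions.
\end{abstract}

\section{Introduction}

The user of a Description Logic (DL) TBox often cares about only a part
$\Sigma$ of its vocabulary, or is allowed to see only that part. A
\emph{uniform $\Sigma$-interpolant} is a TBox over $\Sigma$ that says
exactly as much about $\Sigma$ as the original does. Passing to it is
also known as \emph{forgetting} the other symbols. In the basic
expressive DL \ALC, such a TBox need not exist, and so one asks how hard
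it is to recognize that it does and how large it has to be.

Lutz and Wolter~\cite{LW} answered both questions. Their main theorem
states that existence is \TwoExp-complete, and they complement it with
matching triple exponential bounds on size. To decide existence, they
characterize interpolants by bisimulations, using compactness and
saturated models. They then derive a criterion on pairs of possibly
infinite trees, bound the depth in it by pumping, and test it with
alternating parity tree automata~\cite{Wilke} that carry a binary depth
counter. To compute interpolants, they internalize the TBox and analyze
a construction for concepts from~\cite{CCMV}. Both lower bounds are
transferred from those of Ghilardi, Lutz, and Wolter for conservative
extensions~\cite{GLW}. The recent survey~\cite{JKK} refers to~\cite{LW}
for these theorems, and we know of no later proof by a different route.

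This paper proves the same theorems by simpler means. It makes three
changes: (i)~finite concepts replace infinite trees; (ii)~a decreasing
chain of finite sets replaces pumping and automata; and (iii)~a direct
encoding of Turing machines replaces conservative extensions.
With~(i), the only model construction needed for the upper bounds is to
put a new root above a disjoint union. With~(ii), the depth bound and the
algorithm are the same observation, namely that the chain becomes
constant. The interpolant can then be written down explicitly. In~(iii),
the visible symbols record only the bit under the head, and the forgotten
symbols follow only one tape cell. Configurations are never written out
or compared, and one lemma yields both lower bounds for a fixed signature
of four symbols.

Several ingredients are borrowed. Our existence criterion is a syntactic
counterpart of the one in~\cite{LW}. That paper also compares pairs of
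sets of types, the conditions in our Definition~\ref{def:f} correspond to
the transitions of its automaton, and its reduction uses the same device
of a hidden infinite path. Computing the types compatible with a concept
bottom-up, and letting hidden symbols detect errors in a computation, go
back to~\cite{GLW}. Our patterns are the modal normal forms
of~\cite{Fine,JW}, and the decreasing iteration is in the spirit of
Pratt's type elimination~\cite{Pratt}. Agreement up to a given depth is
also the basis of work on modal definability of fixpoint
formulas~\cite{Otto,JK}, and our explicit interpolant resembles the
formulas extracted from automata in~\cite{JK}. Binary trees over two roles
are a familiar source of size bounds~\cite{GLW,NR}.

Proofs that are not given in the text appear in full in the appendix.

\section{Getting Started}
\label{sect:prelim}

\emph{Concepts} are built from $\top$ and concept names using $\neg C$,
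$C\sqcap D$, and $\exists r.C$, with $r$ a role name. The constructors
$\bot$, $\sqcup$, and $\forall r.C$ are the usual abbreviations. Empty
conjunctions are $\top$ and empty disjunctions are $\bot$. A \emph{TBox}
$\T$ consists of finitely many inclusions $C\sqsubseteq D$. Its
\emph{size} $|\T|$ is its number of symbols, and $\mn{sig}(\T)$ is the set
of concept and role names in it. A \emph{signature} $\Sigma$ is a set of
such names, and $\Sigma$-concepts, $\Sigma$-inclusions, and $\Sigma$-TBoxes
use no others. \emph{Role depth} is the nesting depth of restrictions
$\exists r$ and $\forall r$.

Interpretations $\I$, models, and entailment are standard~\cite{BHLS}. An
inclusion $C\sqsubseteq D$ \emph{holds at} $d$ if
$d\notin(C\sqcap\neg D)^\I$. This depends only on the part of $\I$ that is
reachable from $d$. A \emph{tree} is an interpretation with a root from
which every element is reached by exactly one role-labelled path. By
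unravelling, an inclusion that fails in a model of a TBox also fails in a
tree model of it.

\begin{definition}
Let $\Sigma\subseteq\mn{sig}(\T)$. A \emph{uniform $\Sigma$-interpolant}
of $\T$ is a $\Sigma$-TBox $\U$ that entails the same $\Sigma$-inclusions
as $\T$.
\end{definition}

In particular $\T\models\U$, and any two uniform $\Sigma$-interpolants of
$\T$ have the same models.

We use two textbook results. Satisfiability of a concept with respect to
a TBox is decidable in exponential time~\cite{BHLS}. And every language in
\TwoExp{} is accepted by an alternating Turing machine in exponential
space~\cite{CKS}.

\section{Characterizing Existence by Patterns}
\label{sect:char}

Fix a TBox $\T$ and a signature $\Sigma\subseteq\mn{sig}(\T)$, with concept
names $\SC$ and role names $\SR$. Call a concept \emph{consistent} if it
has an instance in a model of $\T$. A \emph{label} is a set
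$a\subseteq\SC$. We write $\hat a$ for the conjunction of the names in $a$
and the negations of those in $\SC\setminus a$. For a finite set $S$ of
pairs $(r,C)$ with $r\in\SR$, put
\[
\nabla(a,S)\;=\;\hat a\;\sqcap\bigsqcap_{(r,C)\in S}\exists r.C\;\sqcap
\bigsqcap_{r\in\SR}\forall r.\bigsqcup_{C:\,(r,C)\in S}C .
\]
\emph{Patterns} are the concepts generated from $\top$ by $\nabla$. One may
think of a pattern as a finite tree in which the leaves $\top$ are left
unspecified.

We next define when two patterns agree on their first $n$ levels. For any
set $W$ of triples, let $W_1=\{(r,x)\mid(r,x,y)\in W\}$ and
$W_2=\{(r,y)\mid(r,x,y)\in W\}$. Let $P_0$ be the set of all pairs of
patterns, and
\[
P_{n+1}=\{(\nabla(a,W_1),\nabla(a,W_2))\mid a\text{ a label},\
W\subseteq\SR\times P_n\text{ finite}\}.
\]
Since $P_0\supseteq P_1$, induction gives $P_n\supseteq P_{n+1}$ for all $n$.

\begin{lemma}\label{lem:agree}
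If $(C,D)\in P_n$, $d\in C^\I$, and $e\in D^\J$, then $d$ and $e$ satisfy
the same $\Sigma$-concepts of role depth less than $n$.
\end{lemma}

An element $d$ of an interpretation $\I$ has the label
$a_d=\{A\in\SC\mid d\in A^\I\}$ and is described by the patterns
\[
\chi_0(d)=\top,\qquad
\chi_{k+1}(d)=\nabla\bigl(a_d,\{(r,\chi_k(e))\mid r\in\SR,\ (d,e)\in r^\I\}\bigr).
\]
For each $k$, only finitely many patterns have the form $\chi_k(d)$, so
this is well defined for any outdegree. Immediate inductions show that
$d\in\chi_k(d)^\I$ and that
\begin{equation}\label{eq:chi}
(\chi_k(d),\chi_n(d))\in P_n\quad\text{whenever }k\ge n .
\end{equation}

An \emph{$n$-approximation} is a $\Sigma$-TBox $\U$ such that $\T\models\U$
and $\chi_{n+1}(d)$ is consistent for every element $d$ of every model of
$\U$. One always exists: take $C\sqsubseteq\bot$ for each inconsistent $C$
of the form $\chi_{n+1}(d)$. The following condition describes the only way
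in which it can fail to be an interpolant.

\medskip\noindent
$(\ast_n)$\quad There are a label $a$ and a finite
$W\subseteq\SR\times P_n$ such that
\begin{enumerate}\itemsep0pt
\item $\nabla(a,W_1)$ is inconsistent;
\item $\nabla(a,W_2)$ is consistent;
\item $C$ is consistent for every $(r,C)\in W_1$.
\end{enumerate}

\begin{theorem}\label{thm:char}
If $(\ast_n)$ holds, then $\T$ has no uniform $\Sigma$-interpolant of role
depth at most~$n$. If $(\ast_n)$ fails, then every $n$-approximation is a
uniform $\Sigma$-interpolant of $\T$.
\end{theorem}

The idea is that the inconsistency in Point~1 cannot be seen in the first
levels of the pattern, by Point~2, nor from any node below its root, by
Point~3. Such patterns play the role of long minimal forbidden words in
the theory of shifts of finite type~\cite{LM}.

\begin{example}
Take $\T=\{A\sqsubseteq B,\ B\sqsubseteq\exists r.B\}$ and $\Sigma=\{A,r\}$,
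as in~\cite{LW}. Obtain $C_n$ from $\nabla(\emptyset,\emptyset)$ and $D_n$
from $\top$ by applying $C\mapsto\nabla(\emptyset,\{(r,C)\})$ a total of $n$
times. Then $(C_n,D_n)\in P_n$ and both patterns are consistent, but only
$D_n$ allows an infinite $r$-path. So $a=\{A\}$ and $W=\{(r,C_n,D_n)\}$
witness $(\ast_n)$. As $n$ is arbitrary, there is no uniform
$\Sigma$-interpolant.
\end{example}

\section{Pair Elimination / Complexity}
\label{sect:compl}

Let $\mn{sub}(\T)$ be the set of subconcepts of concepts in $\T$. The
\emph{type} of an element is the set of members of $\mn{sub}(\T)$ that it
satisfies. Let $\TP$ be the set of types of elements of models of $\T$. It
has at most $2^{|\T|}$ members and can be computed in exponential time,
with one satisfiability test per candidate. For a concept $C$, let
\[
[C]=\{t\in\TP\mid\text{some instance of $C$ in a model of $\T$ has type }t\}.
\]
Thus $[\top]=\TP$, and $C$ is consistent iff $[C]\ne\emptyset$. For
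$t,u\in\TP$, write $t\to_r u$ if $t$ contains every
$\exists r.E\in\mn{sub}(\T)$ with $E\in u$.

\begin{definition}\label{def:f}
For a label $a$ and $S\subseteq\SR\times2^{\TP}$, let $f(a,S)$ be the set
of all $t\in\TP$ such that
\begin{itemize}\itemsep0pt
\item[(a)] $t\cap\SC=a$;
\item[(b)] for each $(r,X)\in S$, there is $u\in X$ with $t\to_r u$;
\item[(c)] for each $\exists r.E\in t$ with $r\in\SR$, there are
$(r,X)\in S$ and $u\in X$ with $t\to_r u$ and $E\in u$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:comp}
$[\nabla(a,S)]=f(a,\{(r,[C])\mid(r,C)\in S\})$.
\end{lemma}

We can therefore calculate with sets of types in place of patterns. Put
$R_n=\{([C],[D])\mid(C,D)\in P_n\}$ and, for
$R\subseteq2^{\TP}\times2^{\TP}$,
\[
G(R)=\{(f(a,W_1),f(a,W_2))\mid a\text{ a label},\ W\subseteq\SR\times R\}.
\]
The subsets of $\SR\times R_n$ are exactly the images of the finite subsets
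of $\SR\times P_n$ under $(r,C,D)\mapsto(r,[C],[D])$. Hence
Lemma~\ref{lem:comp} turns the definitions of patterns, of $P_{n+1}$, and of
$(\ast_n)$ into the following three statements.
\begin{itemize}
\item[(E1)] $R_0=V\times V$, where $\{(X,X)\mid X\in V\}$ is the least set
$R$ with $(\TP,\TP)\in R$ and $G(R)\subseteq R$.
\item[(E2)] $R_{n+1}=G(R_n)$.
\item[(E3)] $(\ast_n)$ holds iff $G(\{(X,Y)\in R_n\mid X\ne\emptyset\})$
contains a pair $(\emptyset,Z)$ with $Z\ne\emptyset$.
\end{itemize}
The sets $R_n$ decrease because the $P_n$ do, and $R_0$ has at most
\[
m:=4^{|\TP|}
\]
members. By (E2), the chain is constant from its first repetition on, so
$R_n=R_m$ for all $n\ge m$. By (E3), $(\ast_m)$ implies $(\ast_n)$ for all
$n\ge m$. Theorem~\ref{thm:char} now gives the following.

\begin{theorem}\label{thm:m}
$\T$ has a uniform $\Sigma$-interpolant iff $(\ast_m)$ fails. In that case,
every $m$-approximation is one.
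\end{theorem}

The algorithm computes $R_0$ by (E1), computes $R_m$ by (E2), and applies
the test in (E3). It evaluates $G$ only $O(m)$ times.

To evaluate $G$, it suffices to consider small sets $W$. Indeed, $f(a,S)$
is determined by $a$ and the answers to at most $|\TP|(|\T|+1)$ questions:
for each $t$, whether $S$ contains a pair that violates~(b), and for each
$t$ and $\exists r.E\in t$, whether $S$ contains a pair as required in~(c).
Keep one triple of $W$ for each positive answer about $W_1$ or $W_2$, and
discard the rest. No answer changes. So we need only try
\[
2^{|\T|}\cdot(|\T|\cdot m+1)^{2|\TP|(|\T|+1)}\;\le\;2^{2^{O(|\T|)}}
\]
choices of $a$ and $W$. Hence existence is decidable in \TwoExp.

\paragraph{The lower bound.}
We use alternating machines $M=(Q,q_0,\delta_0,\delta_1)$ on a cyclic binary
tape with cells $\mathbb{Z}_{2^n}$. Each state is existential, universal,
accepting, or rejecting, and the last two kinds are \emph{halting}. The maps
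$\delta_j:Q\times\{0,1\}\to Q\times\{0,1\}\times\{-1,0,1\}$ give the new
state, the bit written, and the head move. A configuration $c=(q,h,\tau)$
consists of a state, a head position, and a tape content
$\tau:\mathbb{Z}_{2^n}\to\{0,1\}$. Unless $q$ is halting, $c$ has successors
$c^0$ and $c^1$, given by $\delta_0$ and $\delta_1$. The initial
configuration $c_{\mathrm{in}}$ has state $q_0$, head position $0$, and an
all-zero tape. We consider only pairs $(M,n)$ whose computation tree from
$c_{\mathrm{in}}$ is finite. All inductions on configurations run over this
tree, from the leaves up.

Acceptance for such pairs, with $n$ in unary, is \TwoExp-hard. To see this,
take an alternating exponential space machine with binary branching, and
add a step counter so that all its paths halt. Code its tape symbols by
blocks of bits, with zeros for the blank. Let it begin by writing its
input, and choose $n$ so that the tape is long enough.

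Let $\Sigma_0=\{A,r_0,r_1,s\}$. An $r_j$-edge stands for a step by
$\delta_j$, and an $s$-edge starts a computation. The \emph{bit} of an
element is $1$ if it satisfies $A$ and $0$ otherwise. It is a claim about
the symbol under the head. Put $A^1=A$, $A^0=\neg A$, and
\[
\mn{Need}_q=
\begin{cases}
\exists r_0.\top\sqcup\exists r_1.\top&q\text{ existential},\\
\exists r_0.\top\sqcap\exists r_1.\top&q\text{ universal},\\
\top&q\text{ accepting},\\
\bot&q\text{ rejecting}.
\end{cases}
\]
For $c=(q,h,\tau)$ in the computation tree, define the $\Sigma_0$-concept
\[
\Acc_c=A^{\tau(h)}\sqcap\mn{Need}_q\sqcap
\forall r_0.\Acc_{c^0}\sqcap\forall r_1.\Acc_{c^1},
\]
omitting the last two conjuncts if $q$ is halting. By induction, $\Acc_c$ is
satisfiable iff $M$ accepts from $c$. It is then satisfied at the root of a
tree without $s$-edges. Write $\Acc$ for $\Acc_{c_{\mathrm{in}}}$.

The concept $\Acc$ is huge, but its \emph{failure} can be certified by
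watching a single tape cell. The \emph{view} of $c=(q,h,\tau)$ from cell $i$
is
\[
\view_i(c)=(q,\ h-i,\ \tau(i))\in Q\times\mathbb{Z}_{2^n}\times\{0,1\}.
\]
To update a view, one needs to know only the scanned bit $x$. If
$\delta_j(q,x)=(q',b,\mu)$, let $\mn{upd}_j((q,p,z),x)=(q',p+\mu,z')$, where
$z'=b$ if $p=0$ and $z'=z$ otherwise. For non-halting $c$ we have
\begin{equation}\label{eq:view}
\mn{upd}_j(\view_i(c),\tau(h))=\view_i(c^j).
\end{equation}

Adding unreachable states, assume that $Q=\{0,1\}^k$. Represent the bits of
a view by concept names $H_1,\dots,H_{k+n+1}$. Every element of an
interpretation then has exactly one view $(q,p,z)$ and one bit $x$. We use
the following Boolean combinations of $A$ and the $H_l$:
\begin{center}
\begin{tabular}{ll}
$\mn{State}_{q'}$ & says that $q=q'$;\\
$\mn{Run}$ & says that $q$ is not halting;\\
$\mn{Init}$ & says that $q=q_0$ and $z=0$;\\
$\mn{Misread}$ & says that $p=0$ and $z\ne x$;\\
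$\mn{Upd}_{j,l}$ & says that bit $l$ of $\mn{upd}_j((q,p,z),x)$ is $1$.
\end{tabular}
\end{center}
Each can be written in size $O(|Q|(k+n))$. For the last one, distinguish
cases on $q$ and $x$, and recall that a bit of $p$ flips on an increment
(decrement) iff all lower bits are $1$ (are $0$). Put
\[
\mn{Err}=\mn{Misread}\sqcup
\bigsqcup_{q\in Q}(\mn{State}_q\sqcap\neg\mn{Need}_q).
\]
With two more concept names $B$ and $F$, the TBox $\T_{M,n}$ consists of
\begin{gather}
\mn{Upd}_{j,l}\sqsubseteq\forall r_j.H_l,\qquad
\neg\mn{Upd}_{j,l}\sqsubseteq\forall r_j.\neg H_l
\qquad\text{for all }j,l,\tag{T1}\\
B\sqsubseteq\mn{Err}\sqcup
\bigl(\mn{Run}\sqcap(\exists r_0.B\sqcup\exists r_1.B)\bigr),\tag{T2}\\
\neg F\sqsubseteq\forall s.(\mn{Init}\sqcap B).\tag{T3}
\end{gather}
It can be constructed in polynomial time, and for fixed $M$ it has size
$O(n^2)$. Since $\mn{Init}$ leaves $p$ open, a model may choose which cell to
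watch. The name $B$ then marks a path towards an error.

\begin{lemma}\label{lem:machine}
$\T_{M,n}\models\exists s.\Acc\sqsubseteq F$. Conversely, every tree that
satisfies $\exists s.\Acc\sqsubseteq F$ can be made a model of $\T_{M,n}$ by
reinterpreting $B$ and the $H_l$.
\end{lemma}

We claim that $\T=\T_{M,n}\cup\{F\sqsubseteq\exists r_0.F\}$ has a uniform
$\Sigma_0$-interpolant iff $M$ rejects.

If $M$ rejects, then $\Acc$ is unsatisfiable. By Lemma~\ref{lem:machine} with
$F$ empty, every tree agrees on $\Sigma_0$ with a model of $\T$. So $\T$
entails only valid $\Sigma_0$-inclusions, and the empty TBox is an
interpolant.

Suppose that $M$ accepts and that $\U$ is an interpolant, of role depth
$\ell$. Let $\I$ be a tree whose root starts an infinite $r_0$-path and also
has an $s$-edge to the root of an $s$-free tree satisfying $\Acc$. Obtain
$\J$ by cutting the path after $\ell$ edges. Lemma~\ref{lem:machine}, with $F$
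interpreted as the infinite path, shows that $\I$ agrees on $\Sigma_0$ with a
model of $\T$. Hence $\I\models\U$. With $F$ empty, it shows in the same way
that all $s$-free trees satisfy $\U$. So $\U$ holds at all elements of $\J$
below the root. It also holds at the root, since $\I$ and $\J$ coincide up to
depth $\ell$. But $\J$ violates the $\Sigma_0$-inclusion
$\exists s.\Acc\sqsubseteq(\exists r_0.)^{\ell+1}\top$, which $\T$ entails.
This is a contradiction.

As \TwoExp{} is closed under complement, we have proved the main theorem.

\begin{theorem}\label{thm:main}
The problem whether a given \ALC-TBox $\T$ has a uniform
$\Sigma$-interpolant for a given $\Sigma\subseteq\mn{sig}(\T)$ is
\TwoExp-complete. It is hard already for the fixed signature $\Sigma_0$.
\end{theorem}

\section{Explicit Interpolants / Interpolant Size}
\label{sect:size}

Return to arbitrary $\T$ and $\Sigma$. By Theorem~\ref{thm:m}, computing an
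interpolant only requires writing down an $m$-approximation. To this end, we
read Conditions (a)--(c) as a concept. For $t\in\TP$, let $K_t^0=\top$ and
\[
K_t^{k+1}=\widehat{t\cap\SC}\;\sqcap
\bigsqcap_{r\in\SR}\forall r.\bigsqcup_{u:\,t\to_r u}K_u^k\;\sqcap
\bigsqcap_{\exists r.E\in t,\ r\in\SR}\exists r.
\bigsqcup_{u:\,t\to_r u,\ E\in u}K_u^k .
\]
By Lemma~\ref{lem:comp} and induction on $k$, an element $d$ of any
interpretation satisfies $K_t^k$ iff $t\in[\chi_k(d)]$. So the models of
\[
\U=\Bigl\{\top\sqsubseteq\bigsqcup_{t\in\TP}K_t^{m+1}\Bigr\}
\]
are exactly the interpretations in which every $\chi_{m+1}(d)$ is consistent.
These include the models of $\T$, and thus $\U$ is an $m$-approximation. Each
level of the recursion multiplies the size by at most $2^{O(|\T|)}$, and
$m\le4^{2^{|\T|}}$. We obtain the upper bound.

\begin{theorem}
If $\T$ has a uniform $\Sigma$-interpolant, then $\U$ is one. Its size is at
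most $2^{2^{2^{O(|\T|)}}}$.
\end{theorem}

For the lower bound, we add $F\sqsubseteq\bot$ to $\T_{M,n}$ in place of
$F\sqsubseteq\exists r_0.F$. By Lemma~\ref{lem:machine}, the interpolant is
then $\{\exists s.\Acc\sqsubseteq\bot\}$. If $M$ branches universally for
doubly exponentially many steps, every equivalent TBox has to mention each
branch.

\begin{theorem}\label{thm:lower}
There are TBoxes $\T_n$, $n>0$, of size $O(n^2)$ that have uniform
$\Sigma_0$-interpolants, all of which have size at least $2^{2^{2^{n+1}}}$.
\end{theorem}

This implies the bound $2^{2^n\cdot2^{2^n}-2}$ of~\cite{LW}, which is also
stated for TBoxes of size $O(n^2)$ and a signature of four symbols.

\section{Conclusions}

The complexity and size of uniform interpolation in \ALC{} rest on two
observations. The types compatible with a pattern are determined by those
compatible with its immediate subpatterns. And a false account of a
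computation is exposed by watching one cell along one path. We have not
reproved the bisimulation characterizations and the automata representation
of~\cite{LW}. They are of independent interest, but none of the four bounds
needs them.

The proofs of Theorem~\ref{thm:char} and Lemma~\ref{lem:comp} use that a new
root is invisible to the elements below it and that successors may be
duplicated. Inverse roles break the first property and number restrictions
the second. It would be interesting to find notions of pattern for which the
argument stays as short in these DLs.

\appendix

\section{Proofs for Section~\ref{sect:char}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:agree}]
We use induction on $n$. For $n=0$ there is nothing to show. Let
$C=\nabla(a,W_1)$ and $D=\nabla(a,W_2)$ with $W\subseteq\SR\times P_n$. Both
$d$ and $e$ have label $a$, so it suffices to treat $\Sigma$-concepts
$\exists r.E$ with $E$ of role depth less than $n$. Suppose that $d$ has an
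$r$-successor $d'\in E^\I$. Then $d'$ satisfies $C'$ for some
$(r,C',D')\in W$, and $e$ has an $r$-successor $e'$ that satisfies $D'$. By
the induction hypothesis, $e'\in E^\J$. The converse is symmetric.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:char}]
Let $a$ and $W$ witness $(\ast_n)$, and let $\U$ be a $\Sigma$-TBox of role
depth at most $n$ with $\T\models\U$. For each $(r,C)\in W_1$, Point~3
provides a model of $\T$ with an instance $e_{r,C}$ of $C$. Take the disjoint
union of these models. Add a new element $x$ with label $a$ and an $r$-edge to
each $e_{r,C}$. Then $x$ satisfies $\nabla(a,W_1)$.

The inclusions of $\U$ hold at the old elements, since no edge enters $x$. By
Point~2, they also hold at some instance of $\nabla(a,W_2)$. By
Lemma~\ref{lem:agree}, applied to $P_{n+1}$, they therefore hold at $x$. So
$\U$ does not entail $\nabla(a,W_1)\sqsubseteq\bot$. By Point~1, $\T$ does, and
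hence $\U$ is not a uniform $\Sigma$-interpolant.

Now suppose that $(\ast_n)$ fails. Let $\U$ be an $n$-approximation and
$\I\models\U$. We show by induction on $k\ge n+1$ that $\chi_k(d)$ is
consistent for all elements $d$ of $\I$. For $k=n+1$ this holds by definition.
For the step, take $a=a_d$ and
\[
W=\{(r,\chi_k(e),\chi_n(e))\mid r\in\SR,\ (d,e)\in r^\I\}.
\]
By~\eqref{eq:chi}, this is a finite subset of $\SR\times P_n$. Point~2 holds
since $\nabla(a,W_2)=\chi_{n+1}(d)$, and Point~3 is the induction hypothesis.
So Point~1 fails, which means that $\nabla(a,W_1)=\chi_{k+1}(d)$ is consistent.

Consider a $\Sigma$-inclusion entailed by $\T$ and an element $d$ of $\I$.
Choose $k\ge n+1$ greater than the role depth of the inclusion. Since
$\chi_k(d)$ is consistent, the inclusion holds at one of its instances. Since
$(\chi_k(d),\chi_k(d))\in P_k$, it holds at $d$ by Lemma~\ref{lem:agree}. Thus
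$\U$ entails all $\Sigma$-inclusions that $\T$ entails. The converse follows
from $\T\models\U$.
\end{proof}

\section{Proofs for Section~\ref{sect:compl}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:comp}]
``$\subseteq$''. Let $d$ be an instance of $\nabla(a,S)$ of type $t$ in a model
of $\T$. Condition~(a) holds because $\SC\subseteq\mn{sub}(\T)$. The type $u$
of any $r$-successor of $d$ satisfies $t\to_r u$. For each $(r,C)\in S$, some
$r$-successor satisfies $C$, which gives~(b). For each $\exists r.E\in t$ with
$r\in\SR$, some $r$-successor satisfies $E$. It also satisfies some $C$ with
$(r,C)\in S$, which gives~(c).

``$\supseteq$''. Let $t\in\TP$ satisfy (a)--(c). Choose a model of $\T$ with an
element $d$ of type $t$. For each $(r,C)\in S$ and each $u\in[C]$ with
$t\to_r u$, choose a model of $\T$ with an instance $e_{r,C,u}$ of $C$ of type
$u$. Take the disjoint union of all these models and add a new element $x$.
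Give $x$ the concept names of $d$, the successors of $d$ for all roles outside
$\SR$, and an $r$-edge to each $e_{r,C,u}$.

No edge enters $x$, so the old elements satisfy the same concepts as before. We
check that $x$ has type $t$. It agrees with $d$ on concept names and on all
$\exists r.E$ with $r\notin\SR$. Let $\exists r.E\in\mn{sub}(\T)$ with
$r\in\SR$. If $\exists r.E\in t$, then $x$ satisfies it by~(c). If $x$
satisfies it, then $E\in u$ for some $u$ with $t\to_r u$, and so
$\exists r.E\in t$. Boolean combinations follow.

Since $x$ has the same type as $d$, the inclusions of $\T$ hold at $x$, and we
have a model of $\T$. By (a), (b), and the choice of its successors, $x$
satisfies $\nabla(a,S)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:machine}]
For the first statement, consider a model of $\T_{M,n}$.

\smallskip\noindent
\textbf{Claim 1.} If $d$ satisfies $\Acc_c$ and has the view $\view_i(c)$ for
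some $i$, then $d$ is not in $B$.

\smallskip\noindent
We use induction on $c=(q,h,\tau)$. The bit of $d$ is $\tau(h)$, and $h-i=0$
implies $\tau(i)=\tau(h)$. So $d$ is not in $\mn{Misread}$. As $d$ satisfies
$\mn{Need}_q$, it is not in $\mn{Err}$. If $q$ is halting, then $d$ is not in
$\mn{Run}$. Otherwise, every $r_j$-successor of $d$ satisfies $\Acc_{c^j}$ and,
by (T1) and~\eqref{eq:view}, has the view $\view_i(c^j)$. By the induction
hypothesis, no such successor is in $B$. In both cases, (T2) shows that $d$ is
not in $B$.

\smallskip
An instance of $\mn{Init}$ has a view $(q_0,p,0)=\view_{-p}(c_{\mathrm{in}})$.
By Claim~1, $\mn{Init}\sqcap B\sqcap\Acc$ is therefore empty. Now (T3) gives
$\exists s.\Acc\sqsubseteq F$.

For the second statement, consider a tree that satisfies
$\exists s.\Acc\sqsubseteq F$. Call the root and all $s$-successors
\emph{sources}. We may ignore roles other than $r_0,r_1,s$ by counting their
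targets as sources, too. Each element is then reached from exactly one source,
along exactly one path of $r_0$- and $r_1$-edges. So every choice of views at
the sources extends uniquely to an interpretation of the $H_l$ that satisfies
(T1). Given such a choice, let $B$ be the least set that contains all instances
of $\mn{Err}$ and all instances of $\mn{Run}$ with an $r_0$- or $r_1$-successor
in $B$. Then (T2) holds.

\smallskip\noindent
\textbf{Claim 2.} If $d$ does not satisfy $\Acc_c$, then there is a cell $i$
such that $d$ is in $B$ under every choice that gives $d$ the view
$\view_i(c)$.

\smallskip\noindent
Again we use induction on $c=(q,h,\tau)$. If the bit of $d$ is not $\tau(h)$,
take $i=h$. If $d$ violates $\mn{Need}_q$, take any $i$. In both cases, the
view $\view_i(c)$ puts $d$ in $\mn{Err}$. In the remaining case, $q$ is not
halting and some $r_j$-successor $e$ of $d$ violates $\Acc_{c^j}$. Take the
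cell $i$ that the induction hypothesis provides for $e$ and $c^j$. If $d$ has
the view $\view_i(c)$, then $d$ is in $\mn{Run}$. As its bit is $\tau(h)$,
\eqref{eq:view} shows that $e$ has the view $\view_i(c^j)$. Hence $e$ is in
$B$, and so is $d$.

\smallskip
Give each source that violates $\Acc$ the view $\view_i(c_{\mathrm{in}})$, with
$i$ from Claim~2, and give the other sources arbitrary views. An $s$-successor
of an element outside $F$ violates $\Acc$, and so it now satisfies
$\mn{Init}\sqcap B$. Thus (T3) holds as well.
\end{proof}

\section{Proofs for Section~\ref{sect:size}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Let $M$ be the following machine, which does not depend on $n$. It treats the
tape as a cycle of blocks of two cells, and marks the initial block by writing
$1$ in its first cell. The second cells form a binary counter whose lowest bit
is in the marked block. The machine increments the counter repeatedly,
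returning to the mark each time. It accepts when a carry travels around the
whole tape. We let $\delta_0=\delta_1$ and make all non-halting states
universal. On a tape of $2^{n+2}$ cells, $M$ accepts after some number
$\ell\ge2^{2^{n+1}}$ of steps.

Put $\T_n=\T_{M,n+2}\cup\{F\sqsubseteq\bot\}$, which has size $O(n^2)$. By
Lemma~\ref{lem:machine}, $\T_n$ entails $\exists s.\Acc\sqsubseteq\bot$, and
every tree that satisfies this inclusion agrees on $\Sigma_0$ with a model of
$\T_n$. So $\{\exists s.\Acc\sqsubseteq\bot\}$ is a uniform
$\Sigma_0$-interpolant of $\T_n$. Let $\U$ be any other. It has the same
models.

Let $\I$ consist of a root $\rho$ with an $s$-edge to the root of a full binary
$r_0/r_1$-tree of depth $\ell$. Level $i$ of that tree carries the bit that $M$
scans after $i$ steps. For $w\in\{r_0,r_1\}^\ell$, obtain $\I_w$ by deleting
the leaf reached from $\rho$ along $sw$. The concept $\exists s.\Acc$ holds at
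$\rho$ in $\I$. It is empty in every $\I_w$, where a universal step lacks a
successor. It is also empty in the subtree of $\I$ below $\rho$, which has no
$s$-edge. Hence some inclusion $C\sqsubseteq D$ of $\U$ fails at $\rho$ in $\I$
and holds at $\rho$ in every $\I_w$.

Define the \emph{address} of an occurrence of a restriction in a concept to be
the sequence of roles of the restrictions that enclose it, outermost first,
followed by its own role. Fix $w$, and let $d$ be a node from which the deleted
leaf is reached along the nonempty word $v$. We claim that a concept with no
restriction of address $v$ has the same truth value at $d$ in $\I$ and in
$\I_w$. This follows by induction on the concept, where only the case
$\exists r.E$ needs an argument. Successors of $d$ off the path to the leaf
have the same subtrees in $\I$ and $\I_w$. The successor on the path matters
only if $v=rv'$. Then $v'$ is nonempty, since $\exists r.E$ itself has address
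$r$. Moreover $E$ has no restriction of address $v'$, so the induction
hypothesis applies.

Taking $d=\rho$, we see that $C\sqcap\neg D$ contains a restriction of address
$sw$ for each of the $2^\ell$ words $w$. Therefore
$|\U|\ge2^\ell\ge2^{2^{2^{n+1}}}$.
\end{proof}

\end{document}
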